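# Morita theory over non-noetherian and non-separated algebraic spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Burban and Drozd described all equivalences between categories of modules over coherent central algebras on separated noetherian schemes. We prove their theorem for module-finite algebras on all quasi-separated schemes, and on all quasi-separated algebraic spaces whose diagonal is locally affine. Twisting by arbitrary gerbes is allowed. We also show that the theorem fails on general quasi-compact quasi-separated algebraic spaces, already for the structure sheaf.

## 1. Results

All algebraic spaces are quasi-separated, and unmarked products are over $\mathbb Z$. A *chart* is an étale morphism from an affine scheme.

### Previous results

Gabriel [Gab] showed that $\operatorname{Qcoh}(X)$ determines a noetherian scheme $X$. The strongest extensions I know are the following.

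| Source | Spaces | Coefficients |
|---|---|---|
| Rosenberg and Gabber; see Brandenburg [Br] | quasi-separated schemes | $\mathcal O_X$ |
| Antieau [An] | quasi-compact quasi-separated schemes | Azumaya algebras |
| Calabrese–Groechenig [CG] | quasi-compact separated algebraic spaces | $\mathbb G_m$-gerbes |
| Burban–Drozd [BD, Theorems 4.4, 4.6] | separated noetherian schemes | coherent central algebras |

Antieau, using work of Perego, also treats torsion classes in $H^2(X,\mathbb G_m)$ on noetherian schemes. He asks whether this extends to quasi-compact quasi-separated schemes [An, Remark 4.8].

### New results

Call $X$ **admissible** if its diagonal factors as an affine morphism $X\to\Omega$ followed by an open immersion $\Omega\subset X\times X$. The following are admissible:

- all quasi-separated schemes;
- all (quasi-separated) locally separated algebraic spaces;
- all algebraic spaces with affine diagonal.

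Quasi-compactness is not required.

**Theorem A.** *Let $X,Y$ be admissible. Let $\mathcal A,\mathcal B$ be quasi-coherent algebras on them, of finite type as modules, with centres $\mathcal O_X,\mathcal O_Y$. Every equivalence $\operatorname{Qcoh}(X,\mathcal A)\to\operatorname{Qcoh}(Y,\mathcal B)$ is isomorphic to*
$$f_*(\mathcal P\otimes_{\mathcal A}-),$$
*where $f:X\to Y$ is an isomorphism and $\mathcal P$ is an invertible quasi-coherent $(f^*\mathcal B,\mathcal A)$-bimodule on which $\mathcal O_X$ acts centrally. The map $f$ is unique, and $\mathcal P$ is unique up to isomorphism.*

The algebras need not be flat or finitely presented. Centrality is only a normalization: the relative spectrum of the centre of a module-finite algebra is affine over $X$, hence admissible.

Theorem A follows from a statement about quasi-coherent sheaves of Grothendieck categories on $X$, which we call *$X$-categories* (§2). An $X$-category is **finite central** if $X$ is covered by charts $\operatorname{Spec}R$ on which it is $R$-linearly equivalent to $\operatorname{Mod}A$, for a module-finite $R$-algebra $A$ with centre $R$.

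**Theorem B.** *Let $\mathscr C,\mathscr D$ be finite central categories over admissible spaces $X,Y$. Every equivalence $\mathscr C(X)\to\mathscr D(Y)$ is induced by a unique isomorphism $f:X\to Y$ and an equivalence of $X$-categories $\mathscr C\simeq f^*\mathscr D$, which is unique up to isomorphism.*

This contains all four reconstruction results in the table. Part (1) of the next corollary answers Antieau's question.

**Corollary C.**

1. *Let $X,Y$ be admissible, $\alpha\in H^2_{\text{ét}}(X,\mathbb G_m)$ and $\beta\in H^2_{\text{ét}}(Y,\mathbb G_m)$. Then $\operatorname{Qcoh}(X,\alpha)\simeq\operatorname{Qcoh}(Y,\beta)$ if and only if there is an isomorphism $f:X\to Y$ with $f^*\beta=\alpha$.*
2. *For admissible $X$, the group of isomorphism classes of autoequivalences of $\operatorname{Qcoh}(X)$ is $\operatorname{Pic}(X)\rtimes\operatorname{Aut}(X)$.*
3. *Let $\mathcal X,\mathcal Y$ be reduced separated Deligne–Mumford stacks of finite type over a field, with generically trivial stabilizers. If $\operatorname{Qcoh}(\mathcal X)\simeq\operatorname{Qcoh}(\mathcal Y)$, their coarse spaces are isomorphic.*

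Neither admissibility nor module-finiteness can be omitted.

**Theorem D.**

1. *There is a quasi-compact quasi-separated algebraic space $X$ and an autoequivalence of $\operatorname{Qcoh}(X)$ that is not isomorphic to $f_*(\mathcal L\otimes-)$ for any automorphism $f$ and line bundle $\mathcal L$.*
2. *Over any field $k$ there are flat central algebras $\mathcal A$ on $\mathbb P^1_k$ and $B$ on $\operatorname{Spec}k$, both of finite type as algebras, with $\operatorname{Qcoh}(\mathbb P^1_k,\mathcal A)\simeq\operatorname{Mod}B$.*

I do not determine whether Theorem A holds for all noetherian algebraic spaces, or whether $\operatorname{Qcoh}(X)$ determines the isomorphism class of a non-admissible $X$.

### Method

The proof in [BD] classifies indecomposable injectives and recovers a Zariski ringed space. The first step needs noetherian hypotheses, and the second does not determine an algebraic space.

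Instead, we consider one category that lives over both $X$ and $Y$. We show that its restriction to a chart of $X$ still lives over $Y$ (Proposition 6). This needs no finiteness assumption on the category. A henselian argument then produces a morphism from the chart to $Y$ (Proposition 8).

The use of graphs is inspired by [CG]. The surjection in Lemma 4(i) is a device of Gabber [Br, §2].

## 2. Sheaves of Grothendieck categories

Let $C$ be a Grothendieck category and $R$ a commutative ring. Write $C_R$ for the category of objects of $C$ with an $R$-action. If $C$ is $R$-linear and $R'$ is a commutative $R$-algebra, let $C\otimes_RR'\subset C_{R'}$ be the full subcategory on which the two $R$-actions agree.

Objects of an $R$-linear category can be tensored with $R$-modules. By Lazard's theorem, tensoring with a flat module is a filtered colimit of finite direct sums, and so is exact. Faithfully flat descent holds for objects and for categories. See [Gai, §§2–11], where the proofs of these facts do not use the ground field.

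An **$X$-category** $\mathscr C$ assigns an $\mathcal O(U)$-linear Grothendieck category $\mathscr C(U)$ to each chart $U\to X$. For maps of charts $U'\to U$ it has coherent linear pullback functors inducing equivalences
$$\mathscr C(U)\otimes_{\mathcal O(U)}\mathcal O(U')\simeq\mathscr C(U').$$
The basic example is $U\mapsto\operatorname{Mod}\mathcal A(U)$.

Base change and descent define $\mathscr C(W)$ for every algebraic space $W$ over $X$. It is a Grothendieck category: it is locally presentable as a limit of such categories along left adjoints, and kernels and colimits are computed on charts. Quasi-coherent sheaves on $W$ act on $\mathscr C(W)$ by tensor product. An **$X$-structure** on $C$ is an $X$-category together with an equivalence $\mathscr C(X)\simeq C$.

We use the following standard facts. They have the same proofs as for quasi-coherent sheaves.

**(F1)** Flat pullback is exact. If $g$ is quasi-compact, the right adjoint $g_*$ of $g^*$ is computed on charts by a finite Čech equalizer. It commutes with filtered colimits and flat base change.

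**(F2)** If $g:W'\to W$ is affine, $\mathscr C(W')$ is the category of $g_*\mathcal O$-modules in $\mathscr C(W)$. Then $g_*$ is exact, faithful and cocontinuous, and commutes with all base change. It is fully faithful if $g$ is also a monomorphism. In particular, $\mathscr C(X\times\operatorname{Spec}R)=\mathscr C(X)_R$.

**(F3)** If $j$ is a quasi-compact open immersion, $j_*$ is fully faithful, so $j^*$ is a Gabriel quotient functor. Objects killed by $j^*$ are *supported on* the complement. If an ideal $\mathcal J$ of finite type defines the complement, such an object $M$ is the union of its subobjects $M[\mathcal J^n]$ killed by $\mathcal J^n$.

**(F4)** Let $q:V\to W$ be a chart. The diagonal is open and closed in $V\times_WV$, so $N$ is naturally a direct summand of $q^*q_*N$. In particular, $q_*$ is faithful. Put $T_q=q_*q^*$. If $q$ is surjective, the unit $M\to T_qM$ is injective, and
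$$M=\ker\bigl(T_qM\to T_q(T_qM/M)\bigr).\tag{1}$$

**(F5)** For another chart $V'=\operatorname{Spec}S'$, let $K^\bullet$ be the alternating Čech complex of $\mathcal O$ for a finite affine open cover of the separated scheme $V\times_WV'$. This is a bounded complex of flat $S'$-modules, and
$$(T_qM)|_{V'}=H^0(K^\bullet\otimes_{S'}M|_{V'}).$$
The objects $H^1(K^\bullet\otimes_{S'}M|_{V'})$ are independent of the cover and glue to an object $T_q^1M$. A short exact sequence $0\to M'\to M\to M''\to0$ gives an exact sequence
$$0\to T_qM'\to T_qM\to T_qM''\to T^1_qM'.$$

**(F6)** If $k$ is a field, every morphism $\operatorname{Spec}k\to X$ is affine, and its graph is a closed immersion. Indeed, its base change to a chart is finite over $k$, and a finite monomorphism is a closed immersion.

### Graph subcategories

Let $X$ be admissible and let $\mathscr C$ be an $X$-structure on $C$. For $u:\operatorname{Spec}R\to X$, the graph
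$$\gamma_u:\operatorname{Spec}R\to X\times\operatorname{Spec}R$$
is a base change of the diagonal. It is therefore an affine monomorphism into an open subspace, which we may take to be quasi-compact. Hence
$$\gamma_{u*}:\mathscr C(\operatorname{Spec}R)\to C_R$$
is fully faithful. It sends $N$ to $u_*N$ with its $R$-action. Denote its essential image by $C[u]$, or by $C^X[u]$.

The subcategories $C[u]$ determine the $X$-structure, because the pullback functors are left adjoint to the functors that restrict or forget scalars.

**Lemma 1.**

(a) *Let $u'$ be obtained from $u$ by a ring map $R\to R'$. An object of $C_{R'}$ lies in $C[u']$ if and only if its restriction to $C_R$ lies in $C[u]$.*

(b) *Membership in $C[u]$ can be tested after extending scalars to a finite affine cover of $\operatorname{Spec}R$ in the étale topology.*

(c) *Let $q:\operatorname{Spec}S\to X$ be a chart. Let $z$ be a natural endomorphism of the identity of a full subcategory of $C$ containing $M$ and $T_qM$. If $z_M=0$, then $z_{T_qM}=0$.*

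*Proof.* (a) By full faithfulness, extending the $R$-action on $\gamma_{u*}N$ to $R'$ is the same as extending the $R$-action on $N$.

(b) Membership means that the unit $N\to\gamma_{u*}\gamma_u^*N$ is invertible. This unit commutes with flat base change.

(c) By naturality, $z_{T_qM}$ is $S$-linear, so it equals $q_*\phi$ for an endomorphism $\phi$ of $q^*M$. Again by naturality, it vanishes after composition with $M\to T_qM$. By adjunction, $\phi=0$. ∎

### Approximation

A quasi-compact $X$ is a cofiltered limit of spaces $X_i$ of finite type over $\mathbb Z$, with affine transition maps [St, Tag 07SU]. Quasi-compact opens and charts descend to some $X_i$. Moreover, if a cofiltered limit of quasi-compact spaces along affine maps is affine, then some term is affine [St, *Limits of Algebraic Spaces*].

An $X$-structure induces an $X_i$-structure by $U_i\mapsto\mathscr C(U_i\times_{X_i}X)$.

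**Lemma 2.** *If $X$ is quasi-compact and admissible, then $X_i$ is admissible for large $i$.*

*Proof.* Take $\Omega$ quasi-compact. For large $i$ it is the preimage of compatible opens $\Omega_i\subset X_i\times X_i$ containing the diagonals.

We have $X=\lim_i X\times_{X_i}X$ over $\Omega$, with closed immersions as transition maps. Testing on a surjective chart of $\Omega$ shows that $X\times_{X_i}X\to\Omega$ is affine for some $i$.

This morphism is the limit over $j$ of the base changes $X_j\times_{X_i}X_j\to\Omega_j$ of $X_i\to\Omega_i$. Testing on a surjective chart of $\Omega_i$ shows that these are affine for large $j$. Finally, $X_j\to X_j\times_{X_i}X_j$ is a closed immersion. ∎

## 3. Subcategories and quotients

In this section $Y$ is quasi-compact and $\mathscr E$ is a $Y$-structure on $E$. A strictly full subcategory of $E$ is **stable** if it is closed under kernels, cokernels, direct sums and all the functors $T_q$.

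**Lemma 3.** *Let $E'\subset E$ be stable. For a chart $q:V\to Y$ put*
$$\mathscr E'(V)=\{N\in\mathscr E(V):q_*N\in E'\}.$$
*These categories are closed under kernels, cokernels and sums. An object $M$ lies in $E'$ if and only if $q^*M\in\mathscr E'(V)$ for all charts. The functors $T^1_q$ preserve $E'$. If $E'$ has a generator, then $\mathscr E'$ is a $Y$-structure on $E'$.*

*Proof.* By (F4) and stability, $\mathscr E'(V)$ consists of the summands of the objects $q^*M$ with $M\in E'$. So it is closed under sums. Every morphism $\phi$ in it is a retract of $q^*q_*\phi$. Since $q^*$ is exact, the kernel and cokernel of $\phi$ lie in $\mathscr E'(V)$.

The membership criterion now follows from (1). The assertion about $T_q^1$ follows from that criterion and (F5).

For a map of charts $V'\to V$, an object lies in $\mathscr E'(V')$ exactly when its restriction of scalars lies in $\mathscr E'(V)$. This is the base change axiom. If $G$ generates $E'$, then $q^*G$ generates $\mathscr E'(V)$. ∎

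**Lemma 4.** *Suppose $Y$ is noetherian. Let $Y'\subset Y$ be an integral closed subspace, with ideal $\mathcal J$ and generic point $\eta:\operatorname{Spec}\kappa\to Y$. Let $M\in E$ satisfy $\mathcal JM=0$, and put $M_\eta=\eta_*\eta^*M$. Then:*

(i) *$M_\eta$ is a quotient of a direct sum of copies of $M$;*

(ii) *the kernel of $M\to M_\eta$ is a directed union of subobjects killed by ideals strictly containing $\mathcal J$;*

(iii) *$T_qM_\eta$ is a finite direct sum of copies of $M_\eta$, for each chart $q:V\to Y$.*

*Proof.* The space $Y'$ has a dense open subscheme [St, Tag 06NH], and $\kappa$ is its function field. Thus $\eta$ is an affine monomorphism.

(i) The graph of $\eta$ is closed by (F6). Hence $\kappa\otimes_{\mathbb Z}M\to M_\eta$ is surjective.

(ii) On a surjective chart $\operatorname{Spec}S$ of $Y'$, the map $M\to M_\eta$ inverts all nonzerodivisors $s\in S$. Its kernel is the union of the kernels of these elements. The image of $V(s)$ is not dense in $Y'$, so $(s)$ contains the pullback of a nonzero coherent ideal of $\mathcal O_{Y'}$. This proves (ii).

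(iii) Write $V\times_Y\operatorname{Spec}\kappa=\operatorname{Spec}\kappa'$, with $\kappa'$ finite over $\kappa$. By base change, $T_qM_\eta=\eta_*(\kappa'\otimes_\kappa\eta^*M)$. ∎

**Lemma 5.** *Let $L\subset E$ be any localizing subcategory, and let $s:E/L\to E$ be the section functor.*

(a) *$L$ is stable, and the categories $\mathscr L(V)=\{N:q_*N\in L\}$ are localizing.*

(b) *The categories $\mathscr E(V)/\mathscr L(V)$ form a $Y$-structure on $E/L$. The section functors commute with the pushforwards $q_*$.*

(c) *If $s$ preserves filtered colimits, every $T_q$ preserves its essential image.*

*Proof.* (a) Fix $q$. By approximation we may assume that $Y$ is noetherian. The class of $M\in L$ with $T_qM\in L$ is closed under subobjects, extensions and directed unions. We show by noetherian induction on a closed subspace $Y'$, with ideal $\mathcal J$, that this class contains every $M\in L$ killed by $\mathcal J$.

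If $Y'$ is nonempty and not integral, there are strictly larger ideals $\mathcal J_1,\mathcal J_2$ with $\mathcal J_1\mathcal J_2\subset\mathcal J$. Apply induction to $\mathcal J_2M$ and $M/\mathcal J_2M$.

If $Y'$ is integral, the kernel of $M\to M_\eta$ is in the class by Lemma 4(ii) and induction. The image is in the class by Lemma 4(i) and (iii). Thus $L$ is stable.

The category $\mathscr L(V)$ is closed under subobjects and extensions because $q_*$ is left exact. It is closed under cokernels and sums by Lemma 3.

(b) Put $\bar{\mathscr E}(V)=\mathscr E(V)/\mathscr L(V)$, with quotient functor $a_V$ and section functor $s_V$. For a map of charts $V'\to V$, these functors induce an adjunction between the categories of $\mathcal O(V')$-module objects. Its left adjoint is exact with kernel $\mathscr L(V')$, and its right adjoint is fully faithful. This proves the base change axiom for $\bar{\mathscr E}$.

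The resulting functor $a:E\to\bar{\mathscr E}(Y)$ is exact and cocontinuous, and its kernel is $L$ by Lemma 3. The Čech description gives $aq_*=q_*a_V$. Its right adjoint $s$ satisfies $sq_*=q_*s_V$. Hence the counit $as\to\mathrm{id}$ is invertible on objects $q_*N$, and then on all objects by (1). Thus $\bar{\mathscr E}(Y)=E/L$.

(c) The image of $s$ is closed under kernels, finite sums and filtered colimits. By (b) and (1), it suffices to treat objects of this image of the form $r_*N$, with $r$ a chart. Base change gives
$$T_qr_*N=\ker\bigl(r_*(K^0\otimes N)\to r_*(K^1\otimes N)\bigr),$$
with $K^i$ flat as in (F5). Both terms are filtered colimits of finite sums of copies of $r_*N$. ∎

## 4. Two structures on one category

**Proposition 6.** *Let $X,Y$ be quasi-compact and admissible. Let $C$ have an $X$-structure $\mathscr C$ and a $Y$-structure $\mathscr D$, with no compatibility assumed. For every chart $p:U\to X$, the category $\mathscr C(U)$ has a $Y$-structure such that $p_*$ carries $\mathscr C(U)[q]$ into $C^Y[q]$ for every chart $q$ of $Y$.*

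*Proof.* By Lemma 2 we may assume that $X$ is of finite type over $\mathbb Z$. Write $U=\operatorname{Spec}R$. Factor the graph of $p$ through an affine monomorphism $\gamma:U\to W$, with $W\subset X\times U$ open. The space $W$ is noetherian.

The category $C_R$ has the $Y$-structure $V\mapsto\mathscr D(V)_R$. By Lemma 5, its quotient $E=\mathscr C(W)$ inherits a $Y$-structure. The functor $p_*$ is the composite
$$\mathscr C(U)\xrightarrow{\gamma_*}E\longrightarrow C_R\longrightarrow C.$$
By Lemmas 3 and 5(b), it suffices to show that the image of $\gamma_*$ is stable. Below, $T=T_q$ and $T^1=T^1_q$ refer to the $Y$-structure on $E$. All other geometric operations refer to $\mathscr C$.

Choose an affine open neighbourhood $W'=\operatorname{Spec}Q$ of the diagonal in $U\times U$ that maps into $W$. Let $e:W'\to W$ be the resulting étale map, and let $I\subset Q$ be the ideal of the diagonal. Put $U_n=\operatorname{Spec}Q/I^n$, with its map $\gamma_n$ to $W$.

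The map $\gamma_n$ is unramified and universally injective, so it is a monomorphism. It is affine because $U_n$ is a nilpotent thickening of $U$. Thus the images $E_n$ of the functors $\gamma_{n*}$ form an increasing sequence of full subcategories, each closed under kernels, cokernels and sums. The ring $Q$ acts naturally on the objects of $\bigcup_nE_n$, and $E_1$ consists of those killed by $I$.

**Step 1. An extension of two objects of $E_1$ lies in $E_2$.**

Let $0\to N_1\to N\to N_2\to0$ be such an extension. The separated étale map $W'\times_WU\to U$ has a section, so
$$W'\times_WU=U\sqcup U''$$
with $U''$ affine. Since $\gamma$ is a monomorphism, the image of $U''$ in $W'$ misses $V(I)$. Base change gives
$$e^*N_i=N_i'\oplus N_i''.$$
Here $IN_i'=0$, and $N_i''$ is a module over a $Q$-algebra in which $I$ generates the unit ideal. In particular, the Koszul complex on generators of $I$ is acyclic on $N_i''$.

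Let $B\subset e^*N$ be the preimage of $N_2''$. Koszul homology applied to
$$0\to e^*N_1\to B\to N_2''\to0$$
shows that $N_1'\to B/IB$ is an isomorphism. Also $Ie^*N\subset B$, so $I^2e^*N\subset IB$. Hence $N_1'\to e^*N/I^2e^*N$ is injective.

This says that $\gamma_2^*$ preserves the exactness of our sequence. By the five lemma, $N\to\gamma_{2*}\gamma_2^*N$ is an isomorphism.

**Step 2. A stable subcategory on a stratum.**

Let $Z\subset W$ be a nonempty reduced closed subspace. Choose a nonempty open $Z^\circ\subset Z$ that is an integral affine scheme. After shrinking it, we may assume the following.

- The map $Z^\circ\to W$ is affine. Indeed, the pullback of a surjective chart of $W$ becomes finite over a small enough $Z^\circ$.
- Either $Z^\circ$ misses $\gamma(U)$, or $Z^\circ\to W$ lifts to $U$. Indeed, $Z^\circ\times_WU\to Z^\circ$ is a monomorphism of finite type, so it is generically empty or generically an isomorphism.

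Let $j:W\setminus(Z\setminus Z^\circ)\to W$ be the open immersion, and let $\mathcal J$ be the ideal of $Z^\circ$ in its source. Put
$$P=\{j_*N:N\text{ is supported on }Z^\circ\}.$$
These are the objects in the image of $j_*$ that are supported on $Z$. So $T$ preserves $P$, by Lemma 5(a) and (c).

The thickenings $Z_n=V(\mathcal J^n)$ are affine over $W$, and each $N$ as above is the union of the $N[\mathcal J^n]$. Hence $j_*$ is exact on these objects, and $P$ is closed under kernels, cokernels and sums.

We claim that $P\cap E_1$ is stable. If $Z^\circ$ misses $\gamma(U)$, this intersection is zero by base change.

Otherwise, since $e$ is étale, the lift $Z^\circ\to U$ extends uniquely to compatible lifts $Z_n\to U_n$. Each $j_*N\in P$ is then the union of the functorial subobjects $j_*(N[\mathcal J^n])\in E_n$. So $Q$ acts naturally on the objects of $P$, and $P\cap E_1$ consists of those killed by $I$. Lemma 1(c), applied to the elements of $I$, proves the claim.

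**Step 3. Induction on the support.**

Let $E_1^Z$ consist of the objects of $E_1$ supported on $Z$. We prove by noetherian induction that it is stable. The empty case is trivial, so choose $Z^\circ$ and $j$ as in Step 2.

Let $M\in E_1^Z$. By base change, $j_*j^*M\in P\cap E_1$. Let $M'$, $\bar M$ and $M''$ be the kernel, image and cokernel of $M\to j_*j^*M$. Then $M'$ and $M''$ lie in $E_1^{Z\setminus Z^\circ}$.

By induction and Lemma 3, the objects $TM'$, $T^1M'$ and $TM''$ lie in $E_1$. By Step 2, so does
$$T\bar M=\ker(Tj_*j^*M\to TM'').$$
The exact sequence
$$0\to TM'\to TM\to T\bar M\to T^1M'$$
exhibits $TM$ as an extension of two objects of $E_1$. By Step 1, $TM\in E_2$.

Since $I$ kills $M$, Lemma 1(c) applied to $E_2$ shows that $I$ kills $TM$. Thus $TM\in E_1$, and it is supported on $Z$ by Lemma 5(a). Taking $Z=W$ finishes the proof. ∎

## 5. Finite algebras

**Lemma 7.** *Let $E$ have a $Y$-structure, with $Y$ noetherian.*

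(a) *Every simple object $N$ is a pushforward from $\operatorname{Spec}\kappa(y)$ for a unique point $y\in Y$. We say that $N$ lies at $y$.*

(b) *Every extension between simple objects lying at different points splits.*

(c) *Suppose $E=\operatorname{Mod}\Lambda$, with $\Lambda$ a module-finite algebra over a henselian local ring $(H,\mathfrak m)$. For every subset $\Sigma\subset|Y|$, some central idempotent of $\Lambda$ acts as $1$ on the simple modules lying in $\Sigma$ and as $0$ on the others.*

*Proof.* (a) Choose a coherent ideal maximal among those killing $N$. If a product of two ideals kills $N$, then one factor does, by simplicity. So the chosen ideal defines an integral subspace, with generic point $\eta$.

By Lemma 4(ii), $N\to N_\eta$ is injective. By Lemma 4(i), its target is semisimple, so $N_\eta=N\oplus N'$. The functor $\eta^*$ turns the unit into an isomorphism, so $\eta^*N'=0$. By adjunction, the inclusion $N'\to\eta_*\eta^*N$ is zero. Hence $N=N_\eta$.

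A nonzero pushforward from $y$ is supported on a closed set $Z$ exactly when $y\in Z$. This gives uniqueness.

(b) Label the objects $N,N'$ and their points $y,y'$ so that $y'\notin\overline{\{y\}}$. Let $\mathcal J$ be the radical ideal of $\overline{\{y\}}$. On a chart, the Koszul complex on generators of $\mathcal J$ is acyclic on $N'$ and has zero differential on $N$.

Let $B$ be an extension. If $N$ is the subobject, then $N\to B/\mathcal JB$ is an isomorphism. If $N$ is the quotient, then $B[\mathcal J]\to N$ is an isomorphism. In both cases the extension splits.

(c) All simple modules are killed by $\mathfrak m$. By (b) and block decomposition, the finite-dimensional algebra $\Lambda/\mathfrak m\Lambda$ has a central idempotent with the required property.

Lift it to $a\in\Lambda$. The finite commutative $H$-algebra $H[a]$ is a product of local rings, so it contains an idempotent lift $\varepsilon$. The finite $H$-modules $\varepsilon\Lambda(1-\varepsilon)$ and $(1-\varepsilon)\Lambda\varepsilon$ vanish modulo $\mathfrak m$. They are zero by Nakayama's lemma, so $\varepsilon$ is central. ∎

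The centre of a module-finite algebra commutes with flat base change, since it is the kernel of commutation with finitely many generators.

**Proposition 8.** *Let $A$ be module-finite over its centre $R$. Let $E=\operatorname{Mod}A$ have a $Y$-structure $\mathscr E$, with $Y$ quasi-compact and admissible. Every $x\in\operatorname{Spec}R$ has an affine étale neighbourhood $\operatorname{Spec}R'$ with the following property.*

*There are a chart $q:V=\operatorname{Spec}S\to Y$ and a ring map $S\to R'$ such that every module over $A_{R'}=A\otimes_RR'$, with the induced $S$-action, lies in $E[q]$.*

*Proof.* The full subcategories $E[q]\subset E_S$ are $R$-linear. So are the pushforwards between them, and hence the pullbacks. Thus for every commutative $R$-algebra $R'$, the categories $\mathscr E(V)\otimes_RR'$ form a $Y$-structure on $\operatorname{Mod}A_{R'}$.

It suffices to find $R'$, $q$ and a functor
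$$G:\operatorname{Mod}A_{R'}\to\mathscr E(V)\otimes_RR'\quad\text{with}\quad q_*G\cong\mathrm{id}.\tag{2}$$
Indeed, $S$ then acts naturally on all $A_{R'}$-modules. This gives the required map $S\to Z(A_{R'})=R'$. To prove (2) we may replace $Y$ by a noetherian approximation.

**Step 1. Choice of the chart.**

Let $(H,\mathfrak m)$ be the henselization of $R$ at $x$. The centre of $A_H$ is local. By Lemma 7(c), all simple $A_H$-modules lie at one point $y$.

Choose a chart $q:V\to Y$ with
$$V\times_Y\operatorname{Spec}\kappa(y)=\operatorname{Spec}\kappa(y);$$
such a chart exists by [St, Tag 0BBP]. By Zariski's Main Theorem [St, Tag 082K], we have $q=\pi j$, with $j:V\to\bar V$ an open immersion and $\pi:\bar V\to Y$ finite. Let $\mathcal J$ be a coherent ideal defining $\partial=\bar V\setminus V$.

The monad $\pi_*\pi^*=\pi_*\mathcal O\otimes-$ on $\operatorname{Mod}A$ is $R$-linear and cocontinuous. By the Eilenberg–Watts theorem and (F2),
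$$\mathscr E(\bar V)=\operatorname{Mod}\bar A$$
for a map of $R$-algebras $A\to\bar A$, with $\pi_*$ given by restriction of scalars. This description persists after extending $R$.

The functor $\pi_*\mathcal O\otimes-$ has the right adjoint $\mathcal Hom(\pi_*\mathcal O,-)$, defined on charts using finite presentations of $\pi_*\mathcal O$. This adjoint preserves filtered colimits. Therefore $\bar A$ is a finitely presented left $A$-module, and in particular is finite over $R$.

**Step 2. Factors that avoid the boundary.**

Let $R'$ be any commutative $R$-algebra. Let $\varepsilon\in\bar A_{R'}$ be a central idempotent, and suppose that $\Lambda=\varepsilon\bar A_{R'}$ satisfies
$$\Lambda/\mathcal J\Lambda=0.\tag{3}$$
Then no nonzero $\Lambda$-module $N$ is supported on $\partial$. Otherwise there would be a nonzero map $\Lambda\to N[\mathcal J]$, contradicting (3).

For any $\Lambda$-module $N$, the subobject $(1-\varepsilon)j_*j^*N$ of $j_*j^*N$ is killed by $j^*$, so it is zero. Hence the kernel and cokernel of $N\to j_*j^*N$ are $\Lambda$-modules supported on $\partial$. It follows that
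$$N\cong j_*j^*N\quad\text{for every $\Lambda$-module }N.\tag{4}$$

If in addition $A_{R'}\to\Lambda$ is an isomorphism, then $G=j^*$ satisfies (2).

**Step 3. Such a factor exists over $H$.**

Apply Lemma 7(c) to $\bar A_H$ and the subset $V\subset\bar V$. Let $\varepsilon$ be the resulting idempotent and put $\Lambda=\varepsilon\bar A_H$. The cyclic module $\Lambda/\mathcal J\Lambda$ is supported on $\partial$, so it has no simple quotient. Thus (3) holds.

Consider $F=\varepsilon\pi^*=\Lambda\otimes_{A_H}-$. The functor $j^*F$ is a summand of $q^*$, so it is exact. By (4), $j^*$ is exact and faithful on $\Lambda$-modules. Hence $F$ is exact.

Let $N$ be a simple $A_H$-module. The fibre of $\pi$ at $y$ is the disjoint union of $\operatorname{Spec}\kappa(y)$, lying in $V$, and a finite scheme with image in $\partial$. Base change gives
$$\pi^*N=N_V\oplus N_\partial,$$
and the unit identifies $N$ with $\pi_*N_V$. Thus $N_V$ is simple and lies in $V$, so $\varepsilon N_V=N_V$. Also $\varepsilon N_\partial=0$ by Step 2. Hence $N\to FN$ is an isomorphism.

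By exactness, the same holds for all modules of finite length. In particular,
$$A_H/\mathfrak mA_H\cong\Lambda/\mathfrak m\Lambda,$$
so $A_H\to\Lambda$ is surjective by Nakayama's lemma.

The exact functor $F$ kills no simple module. Every nonzero module has a simple subquotient, so $F$ is faithful. Therefore $A_H\to\Lambda$ is also injective.

**Step 4. Spreading out.**

The ring $H$ is a filtered colimit of étale neighbourhoods $R'$ of $x$. Since $\bar A$ is finite over $R$, the element $\varepsilon$ descends to a central idempotent over some $R'$. Put $\Lambda'=\varepsilon\bar A_{R'}$.

The finite $R'$-modules $\Lambda'/\mathcal J\Lambda'$ and $\operatorname{coker}(A_{R'}\to\Lambda')$ vanish over $H$, so they vanish after shrinking the neighbourhood. The kernel of $A_{R'}\to\Lambda'$ is then finitely generated, because $\Lambda'$ is finitely presented over $A_{R'}$. It too vanishes after shrinking. Step 2 now gives (2). ∎

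## 6. Proofs of the main results

We prove a universal property that requires finiteness on only one side.

**Theorem 9.** *Let $X,Y$ be admissible. Let $C$ have a finite central $X$-structure $\mathscr C$ and an arbitrary $Y$-structure $\mathscr D$. There is a unique morphism $f:X\to Y$ such that*
$$C^X[u]\subset C^Y[fu]\quad\text{for every }u:\operatorname{Spec}R\to X.$$

*Proof.* Call a chart $u:U=\operatorname{Spec}R\to X$ *good* if $\mathscr C(U)\simeq\operatorname{Mod}A$ as in the definition of "finite central". Any chart mapping to a good chart is good. Fix a good chart $u$.

**Step 1. At most one $g:U\to Y$ satisfies $C^X[u]\subset C^Y[g]$.**

Suppose $g$ and $g'$ both do. Their equalizer $i:D\to U$ is the fibre product of their graphs.

Assume for the moment that both graphs land in an open subspace of $Y\times U$ over which $\gamma_g$ is affine. Then $i$ is an affine monomorphism. If $N=\gamma_{g*}N_0=\gamma_{g'*}N_1$, affine base change gives
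$$N_1=\gamma_{g'}^*N=i_*i^*N_0.\tag{5}$$

By Lemma 1(a), both inclusions persist after base change to a residue field $k$ of $R$. Over $k$ our temporary assumption holds by (F6). Moreover $A\otimes_Rk\ne0$, because $A$ is a finite faithful $R$-module. So (5) shows that $D_k$ is nonempty, that is, $g_k=g'_k$.

The two graphs therefore have the same image. By admissibility, the temporary assumption holds over $R$.

Write $D=\operatorname{Spec}R_1$ and apply (5) to $N=\gamma_{u*}A$. By full faithfulness,
$$A^{\mathrm{op}}=\operatorname{End}_{C_R}(N)=\operatorname{End}(i^*N_0)$$
is an $R_1$-algebra. This gives an $R$-algebra map $R_1\to Z(A)=R$. So $i$ has a section, and $g=g'$.

**Step 2. Reduction to quasi-compact spaces.**

Let $j:X'\to X$ be the open image of $u$, and write $u=ju'$. Put $L=\ker j^*=\ker u^*$. For a quasi-compact open $Y'\subset Y$, let $L_{Y'}\subset C$ consist of the objects vanishing on $Y'$, and let $\mathcal J_{Y'}$ be the radical ideal of $Y\setminus Y'$. We claim that
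$$L_{Y'}\subset L\quad\text{for some }Y'.\tag{6}$$

Suppose not. Fix $Y'$ and choose $M\in L_{Y'}$ with $u^*M\ne0$. Let $N$ be a simple subquotient of the $A$-module $u^*M$. It is killed by a maximal ideal of $R$, with residue field $k$. By (F6), $G=u_*N$ is a simple object of $C_k$. We show that $\mathcal J_{Y'}G=0$.

By Lemma 5(a), the nonzero object $u'_*N$ belongs to the localizing subcategory of $\mathscr C(X')$ generated by $j^*M$. So $j^*M$ has a nonzero map to the injective hull $J$ of $u'_*N$. This gives a nonzero map $M\to j_*J$.

The inclusion $G\subset j_*J$ is essential, because every nonzero subobject of $j_*J$ has nonzero restriction to $X'$. Thus $G$ has a nonzero subobject in $L_{Y'}$. The largest such subobject is stable under $k$, so it equals $G$.

Now let $Y''\subset Y$ be any quasi-compact open. The restriction $G|_{Y''}$ is simple or zero in $\mathscr D(Y'')_k$. By (F3), it is killed by every finite type subideal of $\mathcal J_{Y'}|_{Y''}$. These subideals exhaust $\mathcal J_{Y'}|_{Y''}$ [RG, Proposition 5.7.8]. Hence $\mathcal J_{Y'}G=0$.

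We have obtained, for every $Y'$, a nonzero $A$-module $N_{Y'}$ with $\mathcal J_{Y'}u_*N_{Y'}=0$. Form the filtered colimit along the projections
$$N^*=\varinjlim_{Y'}\ \prod_{Y''\supset Y'}N_{Y''}.$$
It is nonzero, since a family whose coordinates are all nonzero survives in the colimit.

The functor $u_*$ preserves products and filtered colimits. The objects killed by a fixed $\mathcal J_{Y'}$ are closed under products and colimits, by (F2). They include $u_*N_{Y''}$ for all $Y''\supset Y'$. Hence $u_*N^*$ vanishes on every $Y'$, so it is zero. This contradicts the faithfulness of $u_*$ and proves (6).

**Step 3. Construction of $f$.**

Choose $Y'$ as in (6). Then $\mathscr C(X')=C/L$ is a Gabriel quotient of $\mathscr D(Y')=C/L_{Y'}$, so it has a $Y'$-structure by Lemma 5. By Proposition 6, $\mathscr C(U)=\operatorname{Mod}A$ has a $Y'$-structure. The same two results show that $u_*$ carries $\mathscr C(U)[q]$ into $C^Y[q]$ for every chart $q$ of $Y'$.

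Apply Proposition 8 at each point of $U$. Each resulting neighbourhood gives a good chart $v:\operatorname{Spec}R'\to X$ and a morphism
$$g:\operatorname{Spec}R'\to\operatorname{Spec}S\to Y.$$
By Lemma 1(a), $C^X[v]\subset C^Y[g]$.

As $u$ varies, these charts cover $X$. By Lemma 1(a) and Step 1, the morphisms $g$ agree on overlaps. They glue to $f:X\to Y$. The inclusion for arbitrary $u$ follows from Lemma 1(a) and (b), and uniqueness follows from Step 1. ∎

**Proof of Theorem B.** Use the equivalence to regard $\mathscr C$ and $\mathscr D$ as structures on one category $C$. Theorem 9 gives $f:X\to Y$ and $h:Y\to X$ with
$$C^X[u]\subset C^Y[fu]\subset C^X[hfu].$$
Uniqueness in Theorem 9 gives $hf=\mathrm{id}$, and likewise $fh=\mathrm{id}$. Thus $C^X[u]=C^Y[fu]$ for all $u$. Since these subcategories determine the structures, we get $\mathscr C\simeq f^*\mathscr D$, inducing the given equivalence.

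Conversely, an equivalence of $X$-categories commutes with pushforward along graphs. So any pair inducing the given equivalence satisfies $C^X[u]=C^Y[fu]$, and is isomorphic to the one obtained from these equalities. This proves uniqueness. ∎

**Proof of Theorem A.** Theorem B gives $f$ and compatible $\mathcal O(U)$-linear equivalences
$$\operatorname{Mod}\mathcal A(U)\to\operatorname{Mod}(f^*\mathcal B)(U)$$
for all charts $U$. By the classical Morita theorem, each is canonically given by tensoring with an invertible bimodule $\mathcal P(U)$, the image of $\mathcal A(U)$. Linearity says that $\mathcal O(U)$ acts centrally. Compatibility with pullback says that the $\mathcal P(U)$ form a quasi-coherent bimodule. Uniqueness follows from Theorem B. ∎

**Proof of Corollary C.** (1) Twisted sheaves form an $X$-category that is étale locally $\operatorname{Mod}\mathcal O$, so it is finite central. Local linear equivalences from untwisted to twisted sheaves are given by invertible twisted sheaves. These form the twisting gerbe, so the $X$-category determines $\alpha$. Now apply Theorem B. The converse is clear.

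(2) This is Theorem A for $\mathcal A=\mathcal B=\mathcal O_X$.

(3) The coarse space $X$ is separated, and $U\mapsto\operatorname{Qcoh}(\mathcal X\times_XU)$ is an $X$-category. Étale locally, $\mathcal X\to X$ has the form $[\operatorname{Spec}B/G]\to\operatorname{Spec}B^G$ with $G$ finite [AV, Lemma 2.2.3]. There the category is $\operatorname{Mod}(B\rtimes G)$, and $B\rtimes G$ is finite over $B^G$.

If $\sum b_gg$ is central, then $b_g(g(b)-b)=0$ for all $b\in B$. So $b_g$ vanishes off the fixed locus of $g$. For $g\ne1$ that locus is nowhere dense, and $B$ is reduced, so $b_g=0$. The centre is therefore $B^G$, and Theorem B applies. ∎

## 7. Counterexamples

### Proof of Theorem D(1)

Let $k$ be a field of characteristic different from $2$. Put $B=k[x,y]$ and $\mathfrak m=(x,y)$, and let $\tau(x,y)=(-x,-y)$. Let $X_0$ be the quotient of $\mathbb A^2$ by the étale equivalence relation
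$$\Delta\ \sqcup\ \{(p,\tau p):p\in\mathbb A^2\setminus0\}.$$
This well-known "bug-eyed" space is quasi-compact and quasi-separated. A quasi-coherent sheaf on it is a $B$-module $M$ with a $\tau$-equivariant structure on its restriction to $\mathbb A^2\setminus0$. In particular, every $B$-module supported at the origin is such a sheaf.

**A natural transformation.** Put
$$F=B_{xy}/(B_x+B_y),\qquad e=[1/xy]\in F.$$
Then $e\ne0$ and $\mathfrak me=0$. For $M\in\operatorname{Qcoh}(X_0)$ we have
$$F\otimes_BM=H^1(\mathbb A^2\setminus0,M).$$
The equivariant structure induces a natural $\tau$-semilinear involution $\sigma_M$ of this module. Define
$$\theta_M:M\to F\otimes_BM,\qquad \theta_M(m)=\sigma_M(e\otimes m).$$
This map is $k$-linear, kills $\mathfrak mM$, and has image killed by $\mathfrak m$. So it is $B$-linear. Its target is supported at the origin, so $\theta$ is a natural transformation of endofunctors of $\operatorname{Qcoh}(X_0)$.

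**The space.** Let
$$X=\operatorname{Spec}_{X_0}(\mathcal O\oplus kt\oplus F)$$
be the trivial square-zero extension, where $kt\cong B/\mathfrak m$. It is quasi-compact and quasi-separated.

We have $F\otimes_Bk=F\otimes_BF=0$. Hence a sheaf on $X$ is a triple $(M,a,b)$, where:

- $M\in\operatorname{Qcoh}(X_0)$;
- $b:F\otimes M\to M$ is any morphism;
- $a:M\to M$, the action of $t$, is a morphism with $a(\mathfrak mM)=0$ and $a^2=0$.

**The autoequivalence.** Given such a triple, put $z=b\theta_M$. Then $z$ kills $\mathfrak mM$. Its image lies in $\mathfrak mM$, because $F=xF$. So $z^2=az=0$. By naturality of $\theta$,
$$za=b(F\otimes a)\theta_M=0,$$
because $F\otimes a$ factors through $F\otimes M/\mathfrak mM=0$. Thus $(a+z)^2=0$, and
$$\Psi(M,a,b)=(M,\ a+b\theta_M,\ b)$$
defines a functor on $\operatorname{Qcoh}(X)$. It is an automorphism, with inverse given by subtracting $b\theta_M$.

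**It is not geometric.** Let $\mathcal S$ be the line bundle on $X_0$ with underlying module $B$ and equivariant structure $-\tau$. Put
$$N_+=\mathcal O_X/(t),\qquad N_-=\mathcal S\otimes N_+.$$
These two sheaves have the same annihilator. Their images under any functor $f_*(\mathcal L\otimes-)$ therefore have the same annihilator.

Both have underlying module $B\oplus F$. Since $\tau(e)=e$, the map $b\theta$ is multiplication by $e$ on $N_+$ and by $-e$ on $N_-$. So $t-e$ kills $\Psi N_+$, but acts on $\Psi N_-$ as $-2e\neq0$. Hence $\Psi$ is not isomorphic to any $f_*(\mathcal L\otimes-)$. ∎

### Proof of Theorem D(2)

Let $j_0,j_1$ be the inclusions of the standard affine opens of $\mathbb P^1_k$, and let $j_{01}$ be the inclusion of their intersection. Put
$$\mathcal A=\begin{pmatrix}j_{0*}\mathcal O&j_{01*}\mathcal O\\0&j_{1*}\mathcal O\end{pmatrix},\qquad B=\begin{pmatrix}k[t]&k[t,t^{-1}]\\0&k[t^{-1}]\end{pmatrix}.$$
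Both are flat and of finite type as algebras. Their centres are
$$\ker(j_{0*}\mathcal O\oplus j_{1*}\mathcal O\to j_{01*}\mathcal O)=\mathcal O_{\mathbb P^1}\qquad\text{and}\qquad k[t]\cap k[t^{-1}]=k.$$
A quasi-coherent module over either algebra is the same thing as a $k[t]$-module $M_0$, a $k[t^{-1}]$-module $M_1$, and a $k[t]$-linear map
$$k[t,t^{-1}]\otimes_{k[t^{-1}]}M_1\to M_0.$$
So the two categories are equivalent. ∎
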